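# The sharp condition for convergence of the viscous Camassa–Holm equation to the entropy solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Camassa–Holm equation with viscosity $\varepsilon$ and dispersion parameter $\alpha$ as both tend to zero. For bounded data we prove strong convergence to the entropy solution of the limiting conservation law whenever $\alpha=o(\varepsilon)$. The condition of Coclite and Karlsen was $\alpha=O(\varepsilon^4)$. At each positive time the local $L^2$ error is at most $(\varepsilon+\alpha/\varepsilon)^{1/2}$ times a logarithm, with no hypothesis on the variation of the data or the number of shocks. If the momentum is nonnegative and the entropy solution has a shock, this rate is optimal up to the logarithm, and $\alpha=o(\varepsilon)$ is necessary even for weak convergence. The proof rests on a maximum principle derived from the isospectral problem, and on a uniform estimate for the primitive of the error.

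## 1. Introduction

This paper concerns the limit $\varepsilon,\alpha\to0$ in the viscous Camassa–Holm equation
$$
\begin{cases}
u_t-\alpha u_{txx}+f(u)_x=\alpha(2u_xu_{xx}+uu_{xxx})+\varepsilon(u-\alpha u_{xx})_{xx}, & x\in\mathbb R,\ t>0,\\
u(x,0)=u_0(x).
\end{cases}\tag{1.1}
$$
Here $\varepsilon,\alpha>0$ and $f(u)=\frac32u^2+2\kappa u$, with $\kappa\in\mathbb R$ fixed. In terms of the *momentum* $n=u-\alpha u_{xx}+\kappa$, the equation reads
$$
n_t+un_x+2u_xn=\varepsilon n_{xx}.\tag{1.2}
$$
The formal limit is the conservation law
$$
U_t+f(U)_x=0,\qquad U(x,0)=u_0(x).\tag{1.3}
$$

The problem, first studied by Coclite and Karlsen [5], is to determine how small $\alpha$ must be relative to $\varepsilon$ for $u$ to approach the entropy solution $U$ after shocks have formed. The answer is governed by
$$
\ell=\varepsilon+\alpha/\varepsilon .
$$
Theorem 3.1 states that for every $t>0$ and every interval $J$ of length $t$,
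$$
\int_J\big((u-U)^2+\alpha u_x^2\big)(x,t)\,dx\le C\,\ell\log^2(2+t/\ell).
$$
Thus $\alpha=o(\varepsilon)$ suffices for convergence (Corollary 3.1). For nonnegative momentum, the squared space-time $L^2$ error near a shock is at least $c\min(1,\ell)$ (Theorem 4.1), and $\alpha=o(\varepsilon)$ is also necessary (Theorem 4.2).

To state the hypotheses, let $G(x)=\frac1{2\sqrt\alpha}e^{-|x|/\sqrt\alpha}$ be the kernel of $(1-\alpha\partial_x^2)^{-1}$, and put
$$
\|u\|_*^2=\sup_{x}\ G*(u^2+\alpha u_x^2)(x).
$$

**Assumption 1.1.** The datum $u_0$ belongs to $H^\infty(\mathbb R)=\bigcap_kH^k(\mathbb R)$, and $|\kappa|+\|u_0\|_*\le M$.

Throughout, $C$ denotes a constant that depends only on $M$.

**Remark 1.1.** The assumption holds uniformly for $\alpha\le1$ if $u_0\in H^\infty$ is fixed. It also covers every $\bar u\in L^2\cap L^\infty$ after smoothing. Indeed, let $\varrho\ge0$ be a mollifier of any width and let $u_0=G*\varrho*\bar u$. Then $|u_0|$ and $\sqrt\alpha|u_0'|$ are at most $\|\bar u\|_\infty$, and $\int(u_0^2+\alpha u_0'^2)\le\|\bar u\|_2^2$. The initial momentum is $\varrho*\bar u+\kappa$, which is nonnegative if $\bar u\ge-\kappa$.

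**Smooth solutions.** For $u_0\in H^\infty$, problem (1.1) has a unique global solution, which lies in $C^1([0,\infty);H^k)$ for every $k$. See [4], and [15] for $\kappa=0$.

**Entropy solutions.** We use the following classical facts about (1.3) with bounded data [6]. The $L^p$ norms and the total variation of $U(\cdot,t)$ do not increase, and the local $L^1$ contraction estimate holds. Oleinik's inequality $U_x\le1/(3t)$ gives, for every interval $J$,
$$
\operatorname{TV}(U(\cdot,t);J)\le 2|J|/(3t)+2\|u_0\|_\infty.\tag{1.4}
$$
With $w_0(x)=\int_0^xu_0$, the Hopf–Lax function
$$
W(x,t)=\min_{a\in\mathbb R}\Big\{w_0\big(x-tf'(a)\big)+\tfrac32ta^2\Big\}\tag{1.5}
$$
is Lipschitz and satisfies $W_x=U$ and $W_t=-f(U)$ a.e. Finally, the chain rule for BV functions gives, for $t>0$,
$$
\mu:=-\big(\tfrac12U^2\big)_t-\big(U^3+\kappa U^2\big)_x=\tfrac14\sum_{y}\big|U(y-,t)-U(y+,t)\big|^3\,\delta_y(dx)\,dt.\tag{1.6}
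$$

**Definition 1.1.** An entropy solution *has a shock* in a bounded rectangle $\Omega=(x_1,x_2)\times(t_1,t_2)$, $t_1>0$, if it has a jump in $(x_1,x_2)$ for a set of times $t\in(t_1,t_2)$ of positive measure.

**Example 1.1.** Let $\kappa>0$, as in the shallow water model, and fix a nonzero $u_0\in C_c^\infty(\mathbb R)$ with $u_0>-\kappa$. The entropy solution develops a shock, and the initial momentum is positive for small $\alpha$. Our results show that $u\to U$ as $\varepsilon,\alpha\to0$ if and only if $\alpha/\varepsilon\to0$. This is true both for convergence in $L^2_{\rm loc}$ and for convergence in distributions.

The study of diffusive-dispersive limits by compensated compactness goes back to Schonbek [14]. For (1.1), Coclite and Karlsen [5] obtained subsequential convergence to a weak solution when $\alpha=O(\varepsilon^4)$. Hwang [11] and Coclite and di Ruvo [3] proved convergence to the entropy solution under smallness conditions of the same kind. That line of work allows unbounded data and other fluxes, which are not treated here. To our knowledge, the convergence results for (1.1) beyond shock formation all lie within the range $\alpha=O(\varepsilon^2)$. The singular limit of the Camassa–Holm equation is also the subject of the recent preprint [9], whose full text we have not been able to consult.

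In the range $\varepsilon^2\ll\alpha\ll\varepsilon$ one expects each shock to be resolved by many oscillations of order one. Perthame and Ryzhik [13] identified this range for the KdV–Burgers equation and proved that travelling waves still converge to entropy shocks. See [1] for travelling waves of systems.

For (1.1) the dispersion is nonlinear, and this creates a particular difficulty. The energy flux contains $\alpha uu_x^2$. The dissipation bounds the space-time integral of $\alpha u_x^2$ by a multiple of $\alpha/\varepsilon$, but the energy bounds $u$ only by a multiple of $\alpha^{-1/4}$. We remove this loss by showing that viscosity cannot increase the spectral radius of the isospectral problem of Camassa and Holm [2].

We then estimate the primitive of $u-U$ and recover $u-U$ with the help of a variation bound. This order of argument appears in Nessyahu and Tadmor [12], in Guelmame and Houamed [10], and, with the maximum norm and local variation bounds, in Ghoshal and Towers [8]. Those papers use variation bounds for both functions being compared. No such bound is available for $u$, and a Riccati inequality for a weighted relative energy takes its place. The quartic term in that inequality is the one used by De Lellis, Otto and Westdickenberg [7] to show that a single entropy suffices for Burgers' equation.

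Section 2 proves the maximum principle. Section 3 proves the error estimates and the sufficiency of $\alpha=o(\varepsilon)$. Section 4 proves the lower bound and necessity.

## 2. A spectral maximum principle

For $\psi\in H^1(\mathbb R)$ and $q\in L^\infty(\mathbb R)$, both real, define
$$
Q(\psi)=\int(\psi^2+4\alpha\psi_x^2)\,dx,\qquad N[q]=\sup_{Q(\psi)=1}\Big|\int q\psi^2\,dx\Big|.
$$
Then $N$ is a norm and $N[q]\le\|q\|_\infty$. Rescaling $x$ and $t$ by $\sqrt\alpha$ preserves $N$ and $\|\cdot\|_*$, and replaces $(\alpha,\varepsilon)$ by $(1,\varepsilon/\sqrt\alpha)$. We therefore take $\alpha=1$ in the proofs of this section.

**Lemma 2.1.** *Let $u\in H^\infty$ and $m=u-\alpha u_{xx}$. There is an absolute constant $C_0$ such that*
$$
\tfrac18\|u\|_*\le N[m]\le C_0\|u\|_*,\qquad \|u+\kappa\|_\infty\le2N[m+\kappa].
$$

*Proof.* We have $\int m\psi^2=\int(u\psi^2+2u_x\psi\psi_x)$. By Sobolev's inequality, a unit interval $J$ contributes at most a constant times $\|u\|_{H^1(J)}\|\psi\|_{H^1(J)}^2$. Summing over unit intervals gives $N[m]\le C_0\|u\|_*$.

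Fix $x_0$ and let $\zeta=e^{-|x-x_0|/2}$, so that $Q(\zeta)=4$. Since $u(x_0)+\kappa=\frac12\int(m+\kappa)\zeta^2$, the last assertion follows.

Put $\beta^2=\frac12\int\zeta^2(u^2+u_x^2)=G*(u^2+u_x^2)(x_0)$. Then $Q(\zeta u)\le\int\zeta^2(3u^2+8u_x^2)\le16\beta^2$, and
$$
\int m\zeta^2u=\int\zeta^2(u^2+u_x^2)+\int(\zeta^2)_xuu_x\ge\beta^2 .
$$
By polarization, the left side is at most $N[m]\,Q(\zeta)^{1/2}Q(\zeta u)^{1/2}\le8N[m]\beta$. Hence $\beta\le8N[m]$. ∎

**Theorem 2.1.** *For a solution of (1.1) with $u_0\in H^\infty$, the function $t\mapsto N[n(\cdot,t)]$ is nonincreasing. Under Assumption 1.1 it follows that*
$$
\|u(\cdot,t)\|_\infty+\|u(\cdot,t)\|_*\le C\qquad\text{for all }t\ge0\text{ and all }\varepsilon,\alpha>0.\tag{2.1}
$$

*Proof.* Write $N(t)=N[n(\cdot,t)]$ and $m=n-\kappa$. The function $N$ is locally Lipschitz. Testing with $\psi_0(x/s)$ and letting $s\to\infty$ shows that $N\ge|\kappa|$. It suffices to prove $N'\le0$ at each $t>0$ where $N$ is differentiable. If $N(t)=|\kappa|$, then $t$ is a minimum point and $N'(t)=0$. So assume $N=N(t)>|\kappa|$.

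We first show that the supremum is attained. Choose $\sigma\in\{\pm1\}$ and $\psi_k\rightharpoonup\psi$ in $H^1$ with $Q(\psi_k)=1$ and $\sigma\int n\psi_k^2\to N$. Since $m$ vanishes at infinity,
$$
\sigma\int m\psi^2=\lim_k\Big(NQ(\psi_k)-\sigma\kappa\int\psi_k^2\Big)\ge N-|\kappa|>0 .
$$
Thus $\psi\ne0$. The quadratic form in parentheses is positive, hence weakly lower semicontinuous, so $\sigma\int n\psi^2\ge NQ(\psi)$. After normalization, $\psi$ is a maximizer.

With $\Lambda=\sigma N$, the Euler–Lagrange equation is
$$
4\psi_{xx}=(1-n/\Lambda)\psi .
$$
This is the spectral problem of [2]. It implies that $\psi\in H^\infty$ and that $\phi=\psi^2$ satisfies
$$
n_x\phi+2n\phi_x=2\Lambda(\phi_x-\phi_{xxx}).\tag{2.2}
$$
Because $Q$ is translation invariant, $y\mapsto\sigma\int n(x)\phi(x+y)\,dx$ is maximal at $y=0$. Therefore
$$
\int n\phi_x=0,\qquad\sigma\int n\phi_{xx}\le0.\tag{2.3}
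$$
Integrating by parts and using (2.2) and (2.3), we get
$$
-\int(un_x+2u_xn)\phi=\int u(n_x\phi+2n\phi_x)=2\Lambda\int(u-u_{xx})\phi_x=2\Lambda\int n\phi_x=0 .
$$
Now $N(s)\ge\sigma\int n(\cdot,s)\phi$ for all $s$, with equality at $s=t$. By (1.2) and (2.3),
$$
N'(t)=\sigma\int n_t\phi=\varepsilon\sigma\int n\phi_{xx}\le0 .
$$
Finally, $|N[n]-N[m]|\le|\kappa|$, so (2.1) follows from Lemma 2.1. ∎

## 3. Proof of the main theorem

Assumption 1.1 is in force from now on. We first write (1.1) in conservation form. Put
$$
g(u)=u^2+2\kappa u,\qquad h=\tfrac\alpha2u_x^2,\qquad D=\varepsilon(u_x^2+\alpha u_{xx}^2),
$$
$$
P=G*(g(u)+h),\qquad R=P-g(u),\qquad S=R-\varepsilon u_x .
$$
Convolving (1.1) with $G$ gives $u_t+uu_x+P_x=\varepsilon u_{xx}$. Differentiate this in $x$, multiply by $\alpha u_x$, and use $\alpha P_{xx}=R-h$. The two equations become
$$
u_t+(f(u)+S)_x=0,\qquad h_t+(uh-\varepsilon h_x)_x=-Su_x-D.\tag{3.1}
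$$
The function $w(x,t)=w_0(x)-\int_0^t(f(u)+S)(x,s)\,ds$ therefore satisfies
$$
w_x=u,\qquad w_t=-f(u)-S .
$$

We collect some elementary bounds. From the definitions,
$$
\varepsilon\le\ell,\qquad2\sqrt\alpha\le\ell,\qquad h\le\ell D,\qquad2\varepsilon|h_x|\le\sqrt\alpha\,D.\tag{3.2}
$$
By Theorem 2.1 we can fix $A=A(M)$ with $|u|,|U|\le A-1$. The same theorem gives, for every interval $J$,
$$
G*h\le C,\qquad\int_Jh\,dx\le C(|J|+\sqrt\alpha).\tag{3.3}
$$
Let $Z=\sqrt\alpha\,G*(g(u)_x)$, so that $\sqrt\alpha Z_x=G*g(u)-g(u)$. Since $\sqrt\alpha|G_x|=G$, Jensen's inequality and (3.3) give
$$
R=G*h+\sqrt\alpha Z_x,\qquad Z^2+R^2\le C\,G*h\le C.\tag{3.4}
$$
Finally, if $\chi>0$ and $\log\chi$ has Lipschitz constant at most $1/(2\sqrt\alpha)$, then
$$
\tfrac23\chi\le G*\chi\le2\chi.\tag{3.5}
$$

The next three lemmas compare $w$ with $W$.

**Lemma 3.1.** *For all $x_0\in\mathbb R$ and $t_0>0$, we have $w(x_0,t_0)\le W(x_0,t_0)+C\ell\log(2+t_0/\ell)$.*

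*Proof.* Let $a$ be a minimizer in (1.5) at $(x_0,t_0)$. Then $a=u_0(x_0-t_0f'(a))$, so $|a|\le A$. For $0\le t\le t_0$ set
$$
X(t)=x_0-(t_0-t)f'(a),\qquad r(t)^2=\ell^2+\ell\min(t,t_0-t),
$$
$$
\xi=\frac{x-X}{r},\qquad\rho=\frac{e^{-|\xi|}}{2r},\qquad v=u-a,\qquad F(t)=\int\rho w\,dx .
$$
We have $\int\rho\xi\,dx=0$ and $f'(a)u-f(u)=\frac32a^2-\frac32v^2$. Hence
$$
F'=\int\rho\big(w_t+(f'(a)+r'\xi)u\big)=\tfrac32a^2+\int\rho\big(-\tfrac32v^2+r'\xi v-S\big).
$$
Since $r\ge2\sqrt\alpha$, (3.5) gives $|G*\rho-\rho|=\alpha|G_x*\rho_x|\le2\sqrt\alpha\,\rho/r$. Discarding $G*h\ge0$, we find
$$
-\int\rho S\le-\int(G*\rho-\rho)\big(g(u)-g(a)\big)-\varepsilon\int\rho_xv\le\frac{C\ell}r\int\rho|v| .
$$
Also $|r'|=\ell/(2r)$ and $\int\rho\xi^2=2$. Young's inequality now yields $F'\le\frac32a^2+C\ell^2/r^2$.

Integrate in time, using $\int_0^{t_0}\ell^2r^{-2}dt=2\ell\log(1+t_0/(2\ell))$. At $t=0$ and $t=t_0$ we have $r=\ell$, so $|F(t)-w(X(t),t)|\le C\ell$. Since $w_0(X(0))+\frac32a^2t_0=W(x_0,t_0)$, the lemma follows. ∎

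For the opposite inequality we compare $u$ with a compression wave that focuses at a point $(x_*,t_*)$. Let $0<\lambda\le t_*$. For $0\le t\le t_*-\lambda$ put $\tau=t_*-t\ge\lambda$ and
$$
V(x,t)=\min_{|c|\le A}\{c(x-x_*)+\tau f(c)\}.
$$
The minimizer $a(x,t)$ is the truncation of $(x_*-x-2\kappa\tau)/(3\tau)$ to $[-A,A]$. It is Lipschitz, and
$$
V_x=a,\qquad V_t=-f(a),\qquad a_t+f(a)_x=0,\qquad-\frac1{3\tau}\le a_x\le0 .
$$
Define
$$
v=u-a,\qquad\chi=e^{-(w-V)/\lambda},\qquad I(t)=\int\chi\,dx,\qquad\langle F\rangle=\frac1I\int\chi F\,dx,
$$
$$
\mathcal E=\tfrac12v^2+h,\qquad E(t)=\langle\mathcal E\rangle .
$$
The set $\{x:|a|<A\}$ is an interval of length $6A\tau$. To its right $v\ge1$, and to its left $v\le-1$. Thus $\chi$ decays exponentially in $x$. For bounded Lipschitz $F$, integration by parts gives
$$
\langle F_x\rangle=\lambda^{-1}\langle vF\rangle.\tag{3.6}
$$

**Lemma 3.2.** *There are constants $K,B\ge1$, depending only on $M$, such that if $\lambda\ge K\ell$, then for $0\le t\le t_*-\lambda$,*
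$$
E(t)\le B\lambda\Big(\frac1{t+\lambda}+\frac1\tau\Big),\qquad\frac{I'}I\le\frac{4E}\lambda .
$$

*Proof.* The constants $C$ below do not depend on $K$. Take $K\ge2A$. Since $|v|\le2A$, (3.5) applies to $\chi$, and so
$$
\tfrac23\langle h\rangle\le\langle G*h\rangle\le2\langle h\rangle.\tag{3.7}
$$
Write $b=f'(a)$. Then $f(u)-f(a)=bv+\frac32v^2$, and
$$
\lambda\chi_t=\big(bv+\tfrac32v^2+S\big)\chi.\tag{3.8}
$$

*Step 1: the derivative of $I$.* We average (3.8), use (3.4), and apply (3.6) to $b$, $Z$ and $v$. This gives
$$
\frac{I'}I=\Big(3-\frac\varepsilon\lambda\Big)\langle a_x\rangle+\frac1\lambda\Big[\big\langle\tfrac32v^2+G*h\big\rangle+\frac{\sqrt\alpha}\lambda\langle vZ\rangle-\frac\varepsilon\lambda\langle v^2\rangle\Big].
$$
The first term in brackets lies between $\frac23E$ and $3E$. By (3.2), (3.4) and (3.7), the other two have absolute value at most $CE/K$. For $K$ large we obtain
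$$
\frac E{2\lambda}-\frac1\tau\le\frac{I'}I\le\frac{4E}\lambda.\tag{3.9}
$$

*Step 2: the derivative of $E$.* Multiply $v_t+(bv+\frac32v^2+S)_x=0$ by $v$ and add the second equation of (3.1). The terms $Su_x$ cancel, leaving
$$
\mathcal E_t+\big(\tfrac12bv^2+v^3+vS+uh-\varepsilon h_x\big)_x=-D-a_x\big(\tfrac32v^2+S\big).\tag{3.10}
$$
We compute $(IE)'/I$ from (3.6), (3.8) and (3.10). The terms $bv^3$ cancel, and the quartic terms have total coefficient $\frac34-1$. Hence
$$
E'+E\,\frac{I'}I=-\langle D\rangle-\frac{\langle v^4\rangle}{4\lambda}+T_1+T_2+T_3,\tag{3.11}
$$
where
$$
T_1=-\frac{\langle v^2S\rangle}{2\lambda}-\big\langle a_x(\tfrac32v^2+S)\big\rangle,\qquad
T_2=\frac1\lambda\big\langle(bv+\tfrac32v^2+R-uv)h\big\rangle,\qquad
T_3=\frac\varepsilon\lambda\langle vh_x-u_xh\rangle .
$$
By (3.2), (3.4) and (3.7), we have $\langle S^2\rangle\le C\langle h\rangle+2\varepsilon\langle D\rangle\le C\ell\langle D\rangle$. Young's inequality therefore gives
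$$
T_1\le\frac{\langle v^4\rangle}{4\lambda}+\frac CK\langle D\rangle+\frac{C\lambda}{\tau^2}.
$$
The coefficient of $h$ in $T_2$ is bounded, by Theorem 2.1 and (3.4). Thus $T_2\le\frac CK\langle D\rangle$.

For $T_3$, write $u_xh=a_xh+(vh)_x-vh_x$ and apply (3.6). Using (3.2) and $\tau\ge\lambda$, we get
$$
T_3=\frac\varepsilon\lambda\Big\langle2vh_x-a_xh-\frac{v^2h}\lambda\Big\rangle\le\frac{2A\sqrt\alpha}\lambda\langle D\rangle+\frac{\varepsilon}{3\lambda\tau}\langle h\rangle\le\frac CK\langle D\rangle .
$$

*Step 3: the Riccati inequality.* Fix $K$ so large that these multiples of $\langle D\rangle$ are absorbed in (3.11). With the lower bound in (3.9), we find for a.e. $t$
$$
E'\le-\frac{E^2}{2\lambda}+\frac E\tau+\frac{C\lambda}{\tau^2}\le-\frac{E^2}{4\lambda}+\frac{C_1\lambda}{\tau^2}.
$$
By (3.3) and (3.7), $E(0)\le C_2$. Here $C_1$ and $C_2$ depend only on $M$. Let $B=\max(4,C_1,C_2)$ and $\bar E=B\lambda\big((t+\lambda)^{-1}+\tau^{-1}\big)$. Then $\bar E(0)\ge E(0)$ and $\bar E'+\bar E^2/(4\lambda)\ge B\lambda/\tau^2$. By comparison, $E\le\bar E$. ∎

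**Lemma 3.3.** *For all $t>0$,*
$$
\|w(\cdot,t)-W(\cdot,t)\|_\infty\le C\ell\log(2+t/\ell).\tag{3.12}
$$

*Proof.* By Lemma 3.1, only the lower bound on $w(x_0,t_0)$ remains. Take $\lambda=K\ell$ and $(x_*,t_*)=(x_0,t_0+\lambda)$, and put $W_*=W(x_*,t_*)$.

The $C^1$ function $w_0-V(\cdot,0)$ attains its minimum at some point $y$. There $a=u_0(y)\in(-A,A)$, so $y=x_*-t_*f'(a)$ and $-V(y,0)=\frac32t_*a^2$. By (1.5), the minimum is at least $W_*$. Outside an interval of length $6At_*$, this function grows with slope at least one. Consequently
$$
I(0)\le(6At_*+2\lambda)\,e^{-W_*/\lambda}.
$$
On the other hand, $|v|\le2A$ gives
$$
I(t_0)\ge\frac\lambda A\,e^{-(w-V)(x_0,t_0)/\lambda}.
$$
Lemma 3.2 yields $\log\big(I(t_0)/I(0)\big)\le8B\log(1+t_0/\lambda)$. Combining these three inequalities, we obtain
$$
(w-V)(x_0,t_0)\ge W_*-C\lambda\log(2+t_0/\lambda).
$$
Both $|V(x_0,t_0)|$ and $|W_*-W(x_0,t_0)|$ are at most $C\lambda$, which completes the proof. ∎

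We now pass from primitives to solutions. Fix $t>0$ and an interval $J$ of length $t$, and set
$$
L=\log(2+t/\ell),\qquad\lambda=2K\ell L\ge K\ell .
$$
By (3.12), $|w-W|\le C\lambda$ at time $t$. Take $U=U(\cdot,t)$ right continuous. Let $\nu$ be the measure $|U_x|$ restricted to the closed $6At$-neighbourhood of $J$. By (1.4), $\nu(\mathbb R)\le C$.

**Lemma 3.4.** *Let $\lambda\le\tau\le t$ and $r=\sqrt{\lambda\tau}$. Suppose $y\in J$ satisfies*
$$
\nu([y-s,y+s])\le\frac s{6\tau}\qquad\text{for all }s\ge r.\tag{3.13}
$$
*Then, at time $t$,*
$$
\int_{y-r}^{y+r}\big((u-U)^2+h\big)\,dx\le\frac{Cr\lambda}\tau.\tag{3.14}
$$

*Proof.* Apply Lemma 3.2 with $t_*=t+\tau$ and $x_*=y+\tau f'(U(y))$. It gives $E(t)\le2B\lambda/\tau$. At time $t$, the function $a$ is the truncation of $U(y)-(x-y)/(3\tau)$. Let $\Phi=(W-V)(\cdot,t)$, so that $\Phi'=U-a$.

For $|x-y|\le r$, (3.13) gives
$$
|U-a|\le\frac r{2\tau},\qquad|\Phi(x)-\Phi(y)|\le\frac\lambda2.\tag{3.15}
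$$
For $|x-y|\ge r$ we claim that
$$
\operatorname{sgn}(x-y)\,\Phi'(x)\ge\frac r{6\tau}=\frac\lambda{6r}.
$$
If $|a(x)|=A$, the left side is at least $1$, and $r\le\tau$. If $|a(x)|<A$, then $|x-y|\le6At$, and by (3.13) the left side is at least $|x-y|/(3\tau)-|x-y|/(6\tau)$. This proves the claim.

Since $|w-W|\le C\lambda$, the weight $\chi$ is comparable to $e^{-\Phi/\lambda}$. The claim and (3.15) thus give $I(t)\le Cr\,e^{-\Phi(y)/\lambda}$, and hence $\chi/I\ge1/(Cr)$ on $[y-r,y+r]$. It follows that
$$
\int_{y-r}^{y+r}\big((u-a)^2+h\big)\,dx\le CrE(t)\le\frac{Cr\lambda}\tau .
$$
By (3.15), $(U-a)^2\le\lambda/(4\tau)$ on this interval, and (3.14) follows. ∎

**Theorem 3.1 (Main theorem).** *Let Assumption 1.1 hold. Let $u$ solve (1.1), let $U$ be the entropy solution of (1.3), and let $\ell=\varepsilon+\alpha/\varepsilon$. For all $\varepsilon,\alpha,t>0$ and every interval $J$ of length $t$,*
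$$
\int_J\big((u-U)^2+\alpha u_x^2\big)(x,t)\,dx\le C\ell\log^2(2+t/\ell).\tag{3.16}
$$
*If $u_0$ has bounded variation, then also*
$$
\frac1t\int_0^t\!\!\int_J(u-U)^2\,dx\,ds\le C\big(1+\operatorname{TV}(u_0)\big)\,\ell\log(2+t/\ell).\tag{3.17}
$$
*The constant $C$ depends only on $M$.*

*Proof.* If $t\le\lambda$, then (3.16) follows from (2.1) and (3.3). Otherwise let $\tau_k=2^k\lambda$ and $r_k=\sqrt{\lambda\tau_k}$ for $0\le k\le k_*$, where $\tau_{k_*}\le t<2\tau_{k_*}$.

For $k\ge1$, call $y\in J$ *$k$-regular* if (3.13) holds with $(\tau_k,r_k)$. Call every point $0$-regular. Estimate (3.14) holds with $(\tau_k,r_k)$ at each $k$-regular point. For $k\geq1$ this is Lemma 3.4, and for $k=0$ it follows from (2.1) and (3.3).

Let $J_k$ be the set of $y\in J$ whose largest index of regularity is $k$. Let $Y_k$ be a maximal $r_k$-separated subset of $J_k$. We claim that
$$
r_k\,\#Y_k\le C\tau_k.\tag{3.18}
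$$
For $k=k_*$ this holds because $|J|<2\tau_k$ and $r_k\le\tau_k$. For $k<k_*$, no point of $Y_k$ is $(k+1)$-regular. Each $y\in Y_k$ is therefore the centre of an interval of radius $s\ge r_k$ with $s<12\tau_k\,\nu([y-s,y+s])$. By Vitali's covering lemma, the union of these intervals has length at most $72\tau_k\nu(\mathbb R)$. It contains the disjoint intervals $(y-r_k/2,y+r_k/2)$, $y\in Y_k$, which proves (3.18).

The intervals $[y-r_k,y+r_k]$, with $y\in Y_k$ and $0\le k\le k_*$, cover $J$. By (3.14) and (3.18),
$$
\int_J\big((u-U)^2+h\big)\,dx\le C\lambda(k_*+1)\le C\ell L^2 .
$$
This proves (3.16).

For (3.17), let $z=w-W$. By (3.4), almost everywhere,
$$
z_t+f'(U)z_x+\tfrac32(u-U)^2=-S\le(\varepsilon u-\sqrt\alpha Z)_x,\qquad|\varepsilon u-\sqrt\alpha Z|\le C\ell .
$$
Multiply by $\omega=e^{-|x-x_0|/t}$, where $x_0$ is the centre of $J$, and integrate by parts over $\mathbb R\times(0,t)$. Since $z(\cdot,0)=0$,
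$$
\tfrac32\int_0^t\!\!\int\omega(u-U)^2\le\sup_{s\le t}\|z(\cdot,s)\|_\infty\Big(2t+\int_0^t\operatorname{TV}\big(\omega f'(U)\big)\,ds\Big)+C\ell t .
$$
We have $\operatorname{TV}(\omega f'(U))\le C(1+\operatorname{TV}(u_0))$ and $\omega\ge e^{-1/2}$ on $J$. So (3.17) follows from (3.12). ∎

**Corollary 3.1.** *Let $\bar U$ be the entropy solution with datum $\bar u\in L^\infty(\mathbb R)$. Let $u_k$ solve (1.1) with parameters $\varepsilon_k,\alpha_k\to0$. Suppose that the data $u_{0,k}$ satisfy Assumption 1.1 with a common $M$ and converge to $\bar u$ in $L^1_{\rm loc}$.*

*If $\alpha_k/\varepsilon_k\to0$, then $u_k(\cdot,t)\to\bar U(\cdot,t)$ in $L^p_{\rm loc}(\mathbb R)$ for every $1\le p<\infty$, locally uniformly in $t>0$. In particular, $u_k\to\bar U$ in $L^p_{\rm loc}(\mathbb R\times[0,\infty))$.*

*Proof.* Let $U_k$ be the entropy solution with datum $u_{0,k}$. Since $\ell_k\to0$, (3.16) gives $u_k-U_k\to0$ in $L^2_{\rm loc}$, locally uniformly in $t>0$. The local $L^1$ contraction gives $U_k\to\bar U$ in $L^1_{\rm loc}$, locally uniformly in $t\geq 0$. All these functions are uniformly bounded, so the convergence holds for every finite $p$. ∎

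## 4. The case where the momentum is nonnegative

In this section we add the following hypothesis.

**Assumption 4.1.** The initial momentum $u_0-\alpha u_0''+\kappa$ is nonnegative.

By the strong maximum principle for (1.2), either $n\equiv0$ or $n>0$ for all $t>0$. In both cases $p=n^{1/4}$ is smooth for $t>0$. Since $G*n=u+\kappa\le C$, every interval $J$ satisfies
$$
\int_Jn\,dx\le C(|J|+\sqrt\alpha).\tag{4.1}
$$

**Lemma 4.1.** *Let $\Omega$ be a relatively compact subset of $\mathbb R\times(0,\infty)$, and let $\varepsilon,\alpha\le1$. Then $\varepsilon\iint_\Omega p_x^2$ is bounded by a constant depending only on $M$ and $\Omega$.*

*Proof.* We may assume $n>0$. Dividing (1.2) by $2\sqrt n$ gives the viscous form of the familiar conservation law for $\sqrt n$:
$$
(\sqrt n)_t+(u\sqrt n)_x=\varepsilon(\sqrt n)_{xx}+4\varepsilon p_x^2 .
$$
Test this with a nonnegative cutoff equal to one on $\Omega$, and use (2.1) and (4.1). ∎

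The next lemma shows that dissipation requires oscillation of $u$ on the scale $\sqrt\alpha$. We write $u_J$ for the mean of $u$ over $J$.

**Lemma 4.2.** *For each $\theta>0$ there is $C_\theta=C(M,\theta)$ such that, for every $t>0$ and every interval $J$ of length $\sqrt\alpha$,*
$$
\int_Jh\le\theta|J|+C_\theta\int_J(u-u_J)^2,\tag{4.2}
$$
$$
\int_JD\le\theta\varepsilon\int_Jp_x^2+C_\theta\frac\varepsilon\alpha\int_J(u-u_J)^2.\tag{4.3}
$$

*Proof.* Rescale $x$ so that $\alpha=1$, and take all norms on $J$. Put $X=\|p_x\|_2$ and $Y=\|u-u_J\|_2$. Since $u_{xx}=u+\kappa-n$, (2.1) and (4.1) bound $u$ in $W^{2,1}(J)$. This space embeds compactly in $H^1(J)$, so Ehrling's lemma gives (4.2).

For (4.3) we must show that
$$
\|u_x\|_2^2+\|u_{xx}\|_2^2\le\theta X^2+C_\theta Y^2.\tag{4.4}
$$
From $\int_Jp^4\le C$ we get $\|p\|_\infty^3\le\int_Jp^3+3\int_Jp^2|p_x|\le C(1+X)$. The left side of (4.4) is therefore at most
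$$
C\Big(1+\|p\|_\infty^4\int_Jn\Big)\le C(1+X)^{4/3}.
$$
This proves (4.4) when $X\ge X_\theta$, for a suitable $X_\theta$ depending on $M$ and $\theta$.

If $X\le X_\theta$, then $p$ is bounded in terms of $M$ and $\theta$, so $\|n_x\|_2^2\le C_\theta'X^2$. Since $u_{xxx}=u_x-n_x$, interpolation on $J$ gives, for any $\delta>0$,
$$
\|u_x\|_2^2+\|u_{xx}\|_2^2\le\delta\|u_{xxx}\|_2^2+C(\delta)Y^2\le2\delta\|u_x\|_2^2+2\delta C_\theta'X^2+C(\delta)Y^2 .
$$
Taking $\delta\le\min\big(\frac14,\theta/(4C_\theta')\big)$ proves (4.4). ∎

### 4.1. A lower bound for the error

**Theorem 4.1.** *Let $\bar U$ be a bounded entropy solution that has a shock in a rectangle $\Omega$. There is $c=c(\bar U,\Omega,M)>0$ such that, if $\varepsilon,\alpha\le c$ and Assumptions 1.1 and 4.1 hold, then*
$$
\iint_\Omega(u-\bar U)^2\,dx\,dt\ge c\,\min(1,\ \varepsilon+\alpha/\varepsilon).
$$

*Proof.* Suppose not. Then there is a sequence of solutions, whose index we omit, with $\varepsilon,\alpha\to0$ and
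$$
\eta:=\iint_\Omega(u-\bar U)^2=o\big(\min(1,\ell)\big).
$$
Let $\Omega'\Subset\Omega$ be any rectangle. Constants $C'$ may depend on $\bar U,\Omega,\Omega'$ and $M$.

Cover the spatial side of $\Omega'$ by adjacent intervals $J$ of length $\sqrt\alpha$. For small $\alpha$ they lie in the spatial side of $\Omega$. On each of them,
$$
\int_J(u-u_J)^2\le2\int_J(u-\bar U)^2+2\sqrt\alpha\,(\operatorname{osc}_J\bar U)^2 .
$$
Sum over $J$, integrate in time, and use (1.4). Lemmas 4.1 and 4.2 then give
$$
\iint_{\Omega'}h\le C'\theta+C'C_\theta(\eta+\sqrt\alpha),\qquad
\iint_{\Omega'}D\le C'\theta+C'C_\theta\frac\varepsilon\alpha(\eta+\sqrt\alpha).\tag{4.5}
$$

The first inequality shows that $h\to0$ in $L^1_{\rm loc}(\Omega)$. By (3.3) and the exponential decay of $G$, the same holds for $G*h$. Hence $R\to0$ in $L^2_{\rm loc}(\Omega)$, by (3.4). Equations (3.1) imply the energy identity
$$
\big(\tfrac12u^2+h\big)_t+\big(u^3+\kappa u^2+uR+uh\big)_x=\varepsilon\big(\tfrac12u^2+h\big)_{xx}-D.\tag{4.6}
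$$
Since $u$ is bounded and tends to $\bar U$ in $L^2(\Omega)$, we can pass to the limit. We find that $D\to\mu$ in $\mathcal D'(\Omega)$, where $\mu$ is the measure (1.6) for $\bar U$. This measure is nonzero on $\Omega$. Since $D\ge0$, it also follows that $D$ is bounded in $L^1_{\rm loc}(\Omega)$.

After passing to a subsequence, one of two cases occurs.

*Case 1: $\alpha/\varepsilon^2\to\infty$.* Eventually $\ell\le2\alpha/\varepsilon$, so $\frac\varepsilon\alpha(\eta+\sqrt\alpha)\le2\eta/\ell+\varepsilon/\sqrt\alpha\to0$. As $\theta$ is arbitrary, (4.5) gives $D\to0$ in $L^1_{\rm loc}(\Omega)$. This contradicts $\mu\ne0$.

*Case 2: $\alpha/\varepsilon^2$ is bounded.* Now $\eta=o(\varepsilon)$. Choose $\Omega'$ so that $\bar U$ has a shock in it. Fix $s>0$ and let $y=s\varepsilon$. Since $\varepsilon u_x^2\le D$ is bounded in $L^1_{\rm loc}(\Omega)$,
$$
\frac1y\iint_{\Omega'}|\bar U(x+y,t)-\bar U(x,t)|^2\le\frac{6\eta}y+\frac{C'y}\varepsilon=o(1)+C's .
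$$
If $\bar U(\cdot,t)$ jumps at $x_0$, the mean of the integrand over $(x_0-y,x_0)$ tends to the square of the jump. By Fatou's lemma, the lower limit of the left side is at least a positive number independent of $s$. For small $s$ this is a contradiction. ∎

**Remark 4.1.** In Example 1.1, let $\Omega$ contain a shock. For small $\ell$, Theorem 4.1 and (3.17) give
$$
c\,\ell\le\|u-U\|_{L^2(\Omega)}^2\le C'\ell\log(1/\ell).
$$
We do not determine whether the logarithm is needed.

### 4.2. Necessity of the condition $\alpha=o(\varepsilon)$

**Theorem 4.2.** *Let $\bar u\in L^2\cap L^\infty$, and suppose that its entropy solution $\bar U$ has a shock in some rectangle. Let $u_k$ solve (1.1) with $\varepsilon_k,\alpha_k\to0$. Suppose that the data $u_{0,k}$ satisfy Assumptions 1.1 and 4.1 with a common $M$, converge to $\bar u$ in $L^1_{\rm loc}$, and have bounded energies $\int(u_{0,k}^2+\alpha_ku_{0,k}'^2)$. Then the following are equivalent:*

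1. *$\alpha_k/\varepsilon_k\to0$;*
2. *$u_k\to\bar U$ in $L^2_{\rm loc}(\mathbb R\times[0,\infty))$;*
3. *$u_k\to\bar U$ in $\mathcal D'(\mathbb R\times(0,\infty))$.*

*Proof.* Corollary 3.1 shows that (1) implies (2), and Theorem 4.1 shows that (2) implies (1). Clearly (2) implies (3).

Assume (3). By (2.1), $u_k\to\bar U$ weakly-$*$ in $L^\infty$. By (4.6), the total energy of $u_k$ does not increase. The nonnegative functions
$$
\Sigma_k=\tfrac32(u_k-\bar U)^2+G_k*h_k
$$
are therefore bounded in $L^\infty$ and in $L^\infty_tL^1_x$. Let $\Sigma$ be any weak-$*$ limit point. Subtracting the equations for $u_k$ and $\bar U$ gives
$$
(u_k-\bar U)_t+\big(f'(\bar U)(u_k-\bar U)+\Sigma_k\big)_x=(\varepsilon_ku_k-\sqrt{\alpha_k}Z_k)_{xx}.
$$
In the limit we obtain $\Sigma_x=0$. Since $\Sigma(\cdot,t)$ is integrable on $\mathbb R$ for a.e. $t$, it follows that $\Sigma=0$. Thus $\Sigma_k\to0$ in $L^1_{\rm loc}(\mathbb R\times[0,\infty))$, which proves (2). ∎
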